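\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Generation of direct images at regular values]
{A simple proof of the generation of direct images of pluri-adjoint
line bundles at regular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of Iwai's effective bound for the generation of
direct images of pluri-adjoint line bundles at every regular value.
The analytic tools are the classical $L^2$ theorems of H\"ormander and
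Skoda, applied with explicit weights. The argument does not use relative
Bergman metrics, $L^2$ extension, injectivity theorems, or the invariance
of plurigenera.
\end{abstract}
\maketitle

\section{Introduction}

This paper simplifies the proof of a theorem of Iwai on the following
relative form of Fujita's conjecture. We work over $\mathbb{C}$.

\begin{conj}[{\cite[Conjecture 1.3]{PS}}]\label{conj}
Let $f\colon X\to Y$ be a surjective morphism between smooth projective
varieties, $n=\dim Y$, and $L$ an ample line bundle on $Y$. Then
$f_*(K_X^{\otimes a})\otimes L^{\otimes b}$ is globally generated whenever
$a\geq1$ and $b\geq a(n+1)$.
\end{conj}

Popa and Schnell settled the case where $L$ is also globally generated.
For arbitrary ample $L$, generation at a general point was obtained by
Dutta \cite{Dutta} for $b\geq a\bigl(\frac{n(n+1)}2+1\bigr)$ and by Deng
\cite{Deng} for $b\geq n^2-n+a(n+1)$. Iwai improved Deng's bound and
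reached every regular value. His theorem is the one we prove.

\begin{thm}[{\cite[Theorem 1.4]{Iwai}}]\label{main}
Let $f$, $n$ and $L$ be as in Conjecture \ref{conj}, let $a\geq1$, and let
$b\geq\frac{n(n-1)}2+a(n+1)$. Then global sections generate
\[
f_*(K_X^{\otimes a})\otimes L^{\otimes b}
\]
at every regular value $y$ of $f$.
\end{thm}

The proof in \cite{Iwai} uses two facts about $Y$ alone, due to
Angehrn--Siu and to Mori. We quote them too. Inputs of this kind are to be
expected: for $f=\mathrm{id}$, Theorem \ref{main} gives the Angehrn--Siu
theorem when $a=1$, and the nefness of $K_Y\otimes L^{\otimes n+1}$ as
$a\to\infty$.

The simplification concerns everything that involves $f$. For this part
\cite{Iwai} relies on three deep results: the semipositivity of the
relative Bergman metric, with its estimate on every smooth fiber
\cite{BP,PT}; the Ohsawa--Takegoshi extension theorem; and the injectivity
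theorem of \cite{CDM}. We replace them by one application of H\"ormander's
estimate, one application of Skoda's division theorem, and a computation
in local coordinates on a resolution of a fiber power. We assume no
positivity or base change theorem for direct images, and the fibers of $f$
may be disconnected.

With small changes the same argument treats pairs.

\begin{thm}[{cf.\ \cite[Theorem 1.5]{Iwai}}]\label{main2}
Let $X$ be a normal compact complex variety in Fujiki's class $\mathcal C$,
and let $\Delta$ be an effective $\Q$-divisor such that $(X,\Delta)$ is
Kawamata log terminal and $a(K_X+\Delta)$ is Cartier, where $a\geq1$.
Let $f\colon X\to Y$ be a surjective morphism, with $Y$ and $L$ as above.
Then global sections generate
$f_*\OO_X(a(K_X+\Delta))\otimes L^{\otimes b}$ at a general point if
\begin{enumerate}
\item $b\geq\frac{n(n-1)}2+a(n+1)$, or
\item $K_Y$ is pseudo-effective and $b\geq\frac{n(n+1)}2+1$.
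\end{enumerate}
\end{thm}

In the arXiv version of \cite{Iwai}, part (2) is printed with the constant
$\frac{n(n-1)}2+2$, whereas its proof assumes $b\geq\frac{n(n+1)}2+2$.
We do not claim the printed constant.

\begin{rem}
Several ideas below are borrowed. Cutting off a local section and
correcting it with an Angehrn--Siu weight is the scheme of \cite{Iwai},
which builds on \cite{Dutta,Deng}. Solving $\dbar$ with curvature pulled
back from the base goes back to Ohsawa \cite{Ohs}. The descending
induction and the use of fiber powers come from Viehweg \cite{Vie} and
Popa--Schnell \cite{PS}; see \cite{DWZZ} for an analytic use of fiber
powers. Weights formed from the pluricanonical section itself occur in
\cite{PT}, and the foliation $\ker df$ is used to study $K_{X/Y}$ in
\cite{CP}.

The closest work in overall plan is the algebraic argument of Dutta and
Murayama \cite[Theorem B]{DM}. It passes through a weak positivity
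theorem, proved with Grothendieck duality, and gives generation on an open
set that depends on a resolution of the relative base locus and on the
local freeness of the direct image. The two shortcuts offered here are
Lemma \ref{division}, which makes the invariance of plurigenera
unnecessary, and Lemma \ref{diagonal}, which handles all singular fibers
without duality or flattening.
\end{rem}

Section 2 states the results that we quote. Section 3 contains the proof
of Theorem \ref{main}. Section 4, which is not needed for that theorem,
gives the changes for Theorem \ref{main2}.

\section{Preliminary}

From now on line bundles are written additively, and
$N:=\frac{n(n+1)}2$. A metric is written $h=e^{-\phi}$ in a local frame,
and $|s|$ is the absolute value of a section $s$ in a local frame. If $s$
is a section of $K_X+M$ and $h$ is a metric on $M$, then $|s|_h^2$ is a
measure on $X$. The letter $C$ denotes various positive constants.

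\begin{dfn}
Let $D=\sum d_iD_i$ be an effective $\Q$-divisor on a complex manifold.
We put $\varphi_D:=\sum d_i\log|u_i|^2$, where $u_i$ is a local equation
of $D_i$. This is a plurisubharmonic (psh) weight on $D$. The
\emph{non-klt locus} of $D$ is the set of points near which
$e^{-\varphi_D}$ is not integrable.
\end{dfn}

\begin{thm}\label{base}
Let $L$ be an ample line bundle on a smooth projective variety $Y$ of
dimension $n\geq 1$.
\begin{enumerate}
\item \textup{(\cite{AS}, \cite[Theorem 6.4]{Kol})} Every $y\in Y$ is an
isolated point of the non-klt locus of some effective $\Q$-divisor
$D\equiv(N+\frac12)L$.
\item \textup{(Mori's cone theorem \cite[Theorem 1.24]{KM})}
$K_Y+(n+1)L$ is nef.
\end{enumerate}
\end{thm}

We need the two classical $L^2$ theorems only for smooth metrics.

\begin{thm}[{\cite{Sko,Dem82}, \cite[Chapter VIII, \S6 and \S9]{Dem}}]
\label{L2}
Let $\Omega$ be a complex manifold admitting a complete K\"ahler metric,
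and let $M$ be a line bundle on $\Omega$ with a smooth metric $h$ whose
curvature form $\theta$ is semipositive.
\begin{enumerate}
\item \textup{(H\"ormander--Demailly)} Let $\chi$ be a smooth real
function and $s$ a holomorphic section of $K_\Omega+M$ near $\supp\chi$.
Suppose that
\[
\sqrt{-1}\,\partial\chi\wedge\dbar\chi\leq C\theta,\qquad
\int_{\supp d\chi}|s|_h^2<\infty .
\]
Then some $S\in H^0(\Omega,K_\Omega+M)$ satisfies
$\int_\Omega|S-\chi s|_h^2<\infty$.
\item \textup{(Skoda)} Let $g=(g_1,\dots,g_n)$ be holomorphic functions
without common zero, and let $\varepsilon>0$. If
$s\in H^0(\Omega,K_\Omega+M)$ and
$\int_\Omega|s|_h^2|g|^{-2(n+\varepsilon)}<\infty$, then $s=\sum g_js_j$
with $s_j\in H^0(\Omega,K_\Omega+M)$ and
$\int_\Omega|s_j|_h^2|g|^{-2(n-1+\varepsilon)}<\infty$.
\end{enumerate}
\end{thm}

Part (1) is the usual estimate for the equation $\dbar u=v$ with
$v=\dbar\chi\wedge s$, and $S=\chi s-u$. Indeed, the hypothesis on $\chi$
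gives $\langle[\theta,\Lambda]^{-1}v,v\rangle\,dV\leq C|s|_h^2$.

We apply Theorem \ref{L2} to $\Omega=\Omega'\setminus\Sigma$. Here
$\Omega'$ is either a compact K\"ahler manifold $X$ or a component of the
preimage in $X$ of a small ball in $Y$, and $\Sigma$ is a nowhere dense
analytic set in a neighborhood of $\overline{\Omega'}$. Such an $\Omega$
admits a complete K\"ahler metric \cite[\S1]{Dem82}. All our weights are
psh on $\Omega'$, hence locally bounded above. The sections $S$ and $s_j$
are therefore locally $L^2$ on $\Omega'$, and \emph{extend holomorphically
across $\Sigma$}.

\section{Proof of Theorem \ref{main}}

Here is the plan. Skoda's theorem reduces generation at $y$ to matching a
local section with a global one along the fiber $X_y$. H\"ormander's
estimate does this, provided there are enough pluricanonical sections to
form a weight. The resulting criterion first gives a crude bound for $b$
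which does not depend on $X$. We apply the crude bound to a high fiber
power of $X$ and restrict to the diagonal. This produces a better weight,
and the criterion then gives the theorem.

\subsection{Set up}

Fix $a$, $b$ and $y$ as in Theorem \ref{main}, and take $D$ from Theorem
\ref{base}. We use only the following two properties of $D$:
\begin{gather}
\text{$y$ is an isolated point of the non-klt locus of $D$,}\label{iso}\\
\text{$bL+(a-1)K_Y-D$ is ample.}\label{ample}
\end{gather}
The second holds because $K_Y+(n+1)L$ is nef and the hypothesis on $b$
reads $b-(a-1)(n+1)\geq N+1$.

Put $\F:=f_*\OO_X(aK_X)$. By GAGA we may work with analytic stalks, so an
element of $\F_y$ is a holomorphic section of $aK_X$ near $X_y$. Let
$\mathfrak m_y\subset\OO_{Y,y}$ be the maximal ideal. Line bundles on $Y$
are tacitly trivialized near $y$.

\subsection{Local division}

\begin{lem}\label{division}
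If $s\in\F_y$ vanishes on $X_y$, then $s\in\mathfrak m_y\F_y$.
\end{lem}

\begin{proof}
Let $z=(z_1,\dots,z_n)$ be coordinates on a small ball $V$ centered at
$y$, and put $g:=z\circ f$. We treat each component $\Omega'$ of
$f^{-1}(V)$ separately, and may assume $s\not\equiv0$ on $\Omega'$. Since
$f$ is a submersion along $X_y$, the $g_j$ are locally part of a
coordinate system, and $|s|\leq C|g|$.

On $\Omega:=\Omega'\setminus\{s=0\}$, give $M:=(a-1)K_X$ the flat metric
$h:=|s|^{-2(a-1)/a}$. For $\varepsilon=\frac1{2a}$ we have
\[
|s|_h^2\,|g|^{-2(n+\varepsilon)}=|s|^{2/a}|g|^{-2n-1/a}
\leq C|g|^{-2n+1/a},
\]
which is integrable. Theorem \ref{L2}(2) gives $s=\sum g_js_j$ with
$s_j\in H^0(\Omega',aK_X)$.
\end{proof}

\subsection{Global extension}

\begin{prop}\label{criterion}
Let $A$ and $Q$ be line bundles on $Y$, let $m\geq1$, and let
$\sigma_1,\dots,\sigma_r\in H^0(X,amK_X+f^*Q)$. Assume that
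\begin{enumerate}
\item[(i)] for each $s\in\F_y$, the power $s^m$ is an $\OO_{Y,y}$-linear
combination of the $\sigma_j$;
\item[(ii)] $H:=A-\frac{a-1}{am}Q-D$ is ample.
\end{enumerate}
Then global sections generate $\F\otimes A$ at $y$.
\end{prop}

\begin{proof}
We may assume $\F_y\neq0$, so that some $\sigma_j$ is nonzero. Choose a
smooth weight $\psi$ on $H$ with $\omega:=\sqrt{-1}\partial\dbar\psi>0$.
Then
\[
\phi:=\frac{a-1}{am}\log\sum_j|\sigma_j|^2+(\varphi_D+\psi)\circ f
\]
is a psh weight on $M:=(a-1)K_X+f^*A$. The metric $h:=e^{-\phi}$ is smooth
outside a proper analytic subset, and its curvature satisfies
$\theta\geq f^*\omega$.

Let $s\in\F_y$. By (i) and \eqref{iso}, there is a ball $V\ni y$ of
regular values such that $s$ is defined over $V$,
$|s|^{2m}\leq C\sum|\sigma_j|^2$ there, and $e^{-\varphi_D}$ is locally
integrable on $V\setminus\{y\}$. Take a real function
$\rho\in C_c^\infty(V)$ equal to $1$ near $y$, and put $\chi:=\rho\circ f$.
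Then $\sqrt{-1}\,\partial\chi\wedge\dbar\chi\leq Cf^*\omega\leq C\theta$.
Moreover
\[
|s|_h^2\leq C|s|^{2/a}e^{-\varphi_D\circ f},
\]
and the right side is integrable on $\supp d\chi$ by Fubini's theorem.
Theorem \ref{L2}(1) gives $S\in H^0(X,aK_X+f^*A)$ with
$\int_X|S-\chi s|_h^2<\infty$.

Locally $\phi\leq\varphi_D\circ f+C$, so $|S-s|^2e^{-\varphi_D\circ f}$ is
integrable near $X_y$. By \eqref{iso} and Fubini's theorem,
$e^{-\varphi_D\circ f}$ is not integrable near any point of $X_y$. Hence
$S-s$ vanishes on $X_y$, and $S-s\in\mathfrak m_y\F_y$ by Lemma
\ref{division}. Thus global sections span $\F_y/\mathfrak m_y\F_y$, and
Nakayama's lemma applies.
\end{proof}

\subsection{Restriction to the diagonal}

Let $U\subset Y$ be the set of regular values, $X^\circ:=f^{-1}(U)$, and
$m\geq1$. The $m$-fold product $X^\circ\times_U\dots\times_UX^\circ$ is
smooth and proper over $U$. Let $Z^\circ$ be its connected component
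containing the diagonal, with projections $p_i\colon Z^\circ\to X^\circ$
and diagonal map $\delta\colon X^\circ\to Z^\circ$. Let $Z$ be a
projective resolution of the closure $\overline{Z^\circ}\subset X^m$ which
is an isomorphism over $Z^\circ$. The induced map $\pi\colon Z\to Y$ is
surjective and $\pi^{-1}(U)=Z^\circ$. In particular $y$ is a regular value
of $\pi$. Over $U$ we have canonical identifications
\[
K_{Z/Y}=\sum_{i=1}^mp_i^*K_{X/Y},\qquad \delta^*K_{Z/Y}=mK_{X/Y}.
\]

\begin{lem}\label{diagonal}
Let $B$ be a line bundle on $Y$ and $\tau\in H^0(Z,aK_{Z/Y}+\pi^*B)$. Then
$\delta^*\tau$ extends to a holomorphic section of $amK_{X/Y}+f^*B$ on $X$.
\end{lem}

\begin{proof}
The sheaf $T_X/\ker df\subset f^*T_Y$ is torsion free. So, outside a set
of codimension at least two, $\ker df$ is an involutive subbundle of $T_X$
of corank $n$. By Hartogs' theorem we may ignore that set. By Frobenius'
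theorem, each remaining point has a coordinate polydisc $T\times W$, with
$\dim T=n$, on which $f(t,w)=\gamma(t)$ is independent of $w$. After
shrinking, trivialize $B$ and choose a frame $\eta$ of $K_Y$ near
$\gamma(T)$. Write $\gamma^*\eta=J(t)\,dt$, where $dt$ and $dw$ denote the
coordinate volume forms. The holomorphic function $J$ has no zero on
$T^\circ:=\gamma^{-1}(U)$. On $T^\circ\times W$, the frame
$e:=(dt\wedge dw)\otimes\eta^{-1}$ of $K_{X/Y}$ is the fiberwise form
$J^{-1}dw$.

Consider the map
\[
T\times W^m\to X^m,\qquad
(t,w_1,\dots,w_m)\mapsto\bigl((t,w_1),\dots,(t,w_m)\bigr).
\]
It embeds the dense connected set $T^\circ\times W^m$ as an open subset of
$Z^\circ$. It therefore takes values in $\overline{Z^\circ}$ and lifts to
a meromorphic map $\Psi\colon T\times W^m\dashrightarrow Z$. Regard $\tau$
as an $a$-canonical form by means of the chosen frames. As $\Psi$ is
holomorphic outside codimension two, Hartogs' theorem gives
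\[
\Psi^*\tau=u\cdot(dt\wedge dw_1\wedge\dots\wedge dw_m)^{a}
\]
with $u$ holomorphic on $T\times W^m$. The corresponding fiberwise form
over $T^\circ$ is $u\,J^{-a}(dw_1\wedge\dots\wedge dw_m)^a$. Hence
\[
\delta^*\tau=u(t,w,\dots,w)\,J^{-a}\,(dw)^{am}
=u(t,w,\dots,w)\,J^{a(m-1)}\,e^{am},
\]
and the last expression is holomorphic on $T\times W$.
\end{proof}

\subsection{End of the proof}

Choose an integer $k\geq1$ with $kL-D$ ample, and put $c:=a(k+1)$.

\smallskip
\emph{Step 1: $\F\otimes L^{\otimes c}$ is generated at $y$.}
Suppose that $l\geq c$ and that $\F\otimes L^{\otimes l+1}$ is generated
at $y$. Apply Proposition \ref{criterion} with $m=1$, $Q=(l+1)L$, $A=lL$,
and a basis $(\sigma_j)$ of global sections. Condition (i) is our
assumption, and (ii) holds because
\[
l-\frac{a-1}{a}(l+1)=\frac{l+1}{a}-1\geq k .
\]
So $\F\otimes L^{\otimes l}$ is generated at $y$. Generation holds for
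$l\gg0$ by Serre's theorem, and the claim follows by descending induction.

\smallskip
\emph{Step 2: $\F\otimes L^{\otimes b}$ is generated at $y$.}
The number $c$ does not depend on $X$ or $f$, so Step 1 applies to
$\pi\colon Z\to Y$ for every $m$. Put $B:=aK_Y+cL$. Then a basis
$(\tau_j)$ of
\[
H^0(Z,aK_Z+c\,\pi^*L)=H^0(Z,aK_{Z/Y}+\pi^*B)
\]
generates $(\pi_*\OO_Z(aK_Z))_y$. By Lemma \ref{diagonal}, the
$\sigma_j:=\delta^*\tau_j$ are global sections of $amK_X+f^*Q$, where
$Q:=B-amK_Y$.

If $s\in\F_y$, then $p_1^*s\cdots p_m^*s$ is a section of $aK_Z$ near
$Z_y$, so it equals $\sum\lambda_j\tau_j$ with $\lambda_j\in\OO_{Y,y}$.
Restriction to the diagonal gives $s^m=\sum\lambda_j\sigma_j$. This is
condition (i) of Proposition \ref{criterion}. For $A=bL$, the class in
condition (ii) is
\[
bL-\frac{a-1}{am}Q-D=\bigl(bL+(a-1)K_Y-D\bigr)-\frac{a-1}{am}B .
\]
Since $B$ is independent of $m$, this is ample for $m\gg0$ by
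\eqref{ample}. Proposition \ref{criterion} now proves Theorem \ref{main}.
\qed

\begin{rem}
Any effective $D\equiv\kappa L$ satisfying \eqref{iso} gives, by the same
proof, generation at $y$ for $b>(a-1)(n+1)+\kappa$. The recent preprint
\cite{Han} constructs such divisors with $\kappa<1.78\,n$, and a proof of
Fujita's freeness conjecture itself is presented in \cite{OAI}. Neither
work is used here.
\end{rem}

\section{On a log case}

\begin{proof}[Proof of Theorem \ref{main2}]
Take a log resolution $\mu\colon X'\to X$ with $X'$ K\"ahler, and write
$K_{X'}+\Delta'=\mu^*(K_X+\Delta)+E'$ with $\Delta'$ and $E'$ effective
and without common component. The divisor $aE'$ is integral and
exceptional, so passing to $(X',\Delta')$ does not change the direct
image. We may thus assume that $X$ is a compact K\"ahler manifold and that
$\Delta$ has simple normal crossing support and coefficients less than
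$1$. The sheaf $\F:=f_*\OO_X(a(K_X+\Delta))$ is coherent by Grauert's
theorem.

Let $U\subset Y$ now be a dense Zariski open set over which $f$ and its
restrictions to all strata of $\Delta$ are submersions. For $y\in U$, take
$D$ from Theorem \ref{base}. In case (1) it satisfies \eqref{iso} and
\eqref{ample}. In case (2), write the big class $(a-1)K_Y+\frac12L$ as the
sum of an ample class and an effective $\Q$-divisor $E$. If
$y\notin\supp E$, then $D+E$ satisfies \eqref{iso} and \eqref{ample}, and
we use it in place of $D$. It remains to check Section 3 with $K_X+\Delta$
in place of $K_X$.

In Lemma \ref{division} and Proposition \ref{criterion}, add $a\Delta$ to
$M$, multiply $h$ by $e^{-\varphi_\Delta}$, and remove $\supp\Delta$ from
$\Omega$. Over $U$ there are local coordinates $(t,w)$ in which $f=t$ and
$e^{-\varphi_\Delta}$ is an integrable function of $w$ alone. The required
integrals therefore remain finite by Fubini's theorem. Since
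$\varphi_\Delta$ is psh, the rest of both proofs is unchanged.

For the fiber power, let $\Delta_Z$ be the closure in $Z$ of the divisor
$\sum p_i^*\Delta$ on $Z^\circ$. Choose the resolution $Z$ to be K\"ahler,
with $\Gamma:=Z\setminus Z^\circ$ a divisor and $\Gamma+\Delta_Z$ of
simple normal crossing support. Then $(Z,\Delta_Z)$ satisfies the same
assumptions as $(X,\Delta)$, with the same $U$. We claim that for a
section $\tau$ of $a(K_{Z/Y}+\Delta_Z)+\pi^*B$, the restriction
$\delta^*\tau$ extends to a section of $am(K_{X/Y}+\Delta)+f^*B$.

It suffices to work at a general point of a prime divisor in
$X\setminus X^\circ$. In the notation of Lemma \ref{diagonal}, we may
assume that $T\setminus T^\circ=\{t_1=0\}$ and that $\Delta$ misses
$T^\circ\times W$. Where $\Psi$ is holomorphic, both $\Gamma$ and
$\Gamma\cup\supp\Delta_Z$ then have preimage $\{t_1=0\}$. As an
$a$-canonical form with logarithmic poles along $\Gamma\cup\supp\Delta_Z$,
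the section $\tau$ vanishes to order at least $a$ on $\Gamma$. Logarithmic
forms pull back to logarithmic forms. So $\Psi^*\tau$ is $t_1^a$ times an
$a$-canonical form with a pole of order at most $a$ along $\{t_1=0\}$.
Hence $u$ is again holomorphic, and the formula for $\delta^*\tau$ proves
the claim.

Steps 1 and 2 of Section 3 now apply to $(X,\Delta)$ and $(Z,\Delta_Z)$,
and show that $\F\otimes L^{\otimes b}$ is generated at $y$.
\end{proof}

\end{document}
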